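\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}

\begin{document}
\title{A short proof of the classification of primitive set-theoretic
solutions of the Yang-Baxter equation\thanks{2020 MSC: Primary 16T25,
20B15. Keywords: Yang-Baxter equation, primitive solution, brace,
Sylow subgroup.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ced\'o, Jespers and Okni\'nski proved that if the permutation group
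of a finite involutive non-degenerate set-theoretic solution $(X,r)$
of the Yang-Baxter equation is primitive and $|X|>1$, then $|X|$ is
prime and $r$ is determined by one cycle of length $|X|$. We give a
short proof of this theorem. It shows that the differences of the
permutations defining $r$, taken in the associated brace, generate a
normal subgroup properly contained in a normal Sylow subgroup. In a
primitive group such a subgroup is trivial. The description of the
indecomposable solutions of prime cardinality, on which the original
proof depends, is obtained as a special case.
\end{abstract}

\section{Introduction}

The search for solutions of the Yang-Baxter equation led Drinfeld
\cite{drinfeld} to propose its set-theoretic form
$$r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}.$$
The unknown is a bijection $r$ of $X\times X$, for a non-empty set
$X$, and $r_{12}=r\times\id_X$, $r_{23}=\id_X\times r$. One writes
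$r(x,y)=(\sigma_x(y),\gamma_y(x))$. The best understood solutions are
the involutive non-degenerate ones, whose algebraic theory was begun
by Gateva-Ivanova and Van den Bergh \cite{GIVdB} and by Etingof,
Schedler and Soloviev \cite{ESS}. For these solutions the maps
$\sigma_x$ generate a group $\G(X,r)$ of permutations of $X$. This
group also carries an addition, which makes it a left brace in the
sense of Rump \cite{R07}.

Much of the work on classification concerns indecomposable solutions,
that is, those with $\G(X,r)$ transitive. By
\cite[Theorem~2.13]{ESS}, there is just one of each prime
cardinality, up to isomorphism. Ballester-Bolinches \cite{BB} asked
which finite solutions have a primitive permutation group. Ced\'o,
Jespers and Okni\'nski \cite[Theorem~3.1]{CJO} showed that, for
$|X|>1$, the indecomposable solutions of prime cardinality are the
only ones.

Their proof assumes that $|X|$ is not prime, shows that the solution
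is irretractable and identifies $X$ with a subset of the brace. The
structure theorem for solvable primitive groups gives
$\G(X,r)=N\rtimes A$, with $N$ an elementary abelian $p$-group, and a
Hall $p'$-subgroup is conjugated into $A$. A study of the Sylow
components of $\sigma_x$ shows that $N$ is a Sylow subgroup, and a
computation in the semidirect product then shows that $N$ is cyclic.
The case of prime cardinality is quoted from \cite{ESS}. We are not
aware of another proof in the literature. The last computation can,
however, be replaced by a later result of Ced\'o and Okni\'nski
\cite[Lemma~3.5]{COsq}: a finite solution is retractable if
$\G(X,r)$ has a non-trivial abelian normal Sylow subgroup. That
result in turn uses semidirect products of braces and a theorem on
the socle of a brace with abelian multiplicative group.

In this note we give a direct proof, which needs none of these
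reductions and decompositions and treats all cardinalities at once.
Let $D$ be the additive subgroup of $\G(X,r)$ generated by the
differences $\sigma_y-\sigma_x$. One identity places $D$ inside a
Sylow $p$-subgroup $P$, and a count of fixed points modulo $p$ shows
that $D\neq P$. Both subgroups are normal. Since all non-trivial
normal $p$-subgroups of a primitive group have the same order, $D$ is
trivial. About solutions we quote only that $\G(X,r)$ has its natural
brace structure and is solvable; both facts are also used in
\cite{CJO}.

Several ingredients come from earlier work. From \cite{CJO} we keep
the idea of placing a normal $p$-subgroup $N$ in the additive Sylow
subgroup $P$, the use of the relation $Ng=gN$ to control the lambda
map, and the passage to the center of $P$. The subgroup $D$ is a
known ideal, going back to \cite{R07}. It is used in the study of
simple solutions in \cite[Proposition~4.3]{CO21} and in
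\cite{BC,Castelli}. The fixed point count is the standard one for
$p$-groups. The simplification lies in proving the strict inclusion
$D\subsetneq P$ directly, without first determining the structure of
the group or of the brace.

Section~\ref{prelim} states the two quoted facts and proves two known
elementary lemmas. Section~\ref{primit} contains the proof of the
theorem.

\section{Preliminaries}\label{prelim}

A set-theoretic solution $(X,r)$, with
$r(x,y)=(\sigma_x(y),\gamma_y(x))$, is called involutive when
$r^2=\id$, and non-degenerate when $\sigma_x,\gamma_x\in\Sym_X$ for
every $x\in X$.

\bigskip
\noindent{\bf Convention.} From now on, the term ``solution of the
YBE'' is reserved for set-theoretic solutions that are both
involutive and non-degenerate.
\bigskip

We need very little of the theory of braces; a general reference is
\cite{CedoSurvey}. A left brace consists of an abelian group $(B,+)$
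and a group $(B,\cdot)$ on the same set, related by
$a(b+c)+a=ab+ac$ for all $a,b,c\in B$. The two groups have the same
neutral element, and the formula
\begin{equation}\label{product}
ab=a+\lambda_a(b)
\end{equation}
defines a homomorphism $a\mapsto\lambda_a$ from $(B,\cdot)$ to
$\Aut(B,+)$, the lambda map.

Let $(X,r)$ be a finite solution of the YBE and let $\G=\G(X,r)$ be
the subgroup of $\Sym_X$ generated by the $\sigma_x$. The two
standard facts that we quote are the following.
\begin{itemize}
\item[(A)] There is an addition on $\G$ which, together with
composition, makes $\G$ a left brace. The $\sigma_x$ generate
$(\G,+)$, and $\lambda_{\sigma_y}(\sigma_x)=\sigma_{\sigma_y(x)}$
for all $x,y\in X$.
\item[(B)] The group $(\G,\cdot)$ is solvable.
\end{itemize}
The brace in (A) is the usual one (see \cite{CedoSurvey,R07}). It is
the image, under $x\mapsto\sigma_x$, of the structure group of
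$(X,r)$, a left brace whose additive group is free abelian on $X$ and
in which $\lambda_y(x)=\sigma_y(x)$. For (B), which is a consequence
of P.~Hall's solvability criterion, see \cite[Theorem~2.15]{ESS} or
\cite[Theorem~5.2]{CedoSurvey}.

Since $\G$ is finite, each of its elements is a product of
permutations $\sigma_y$. Applying the formula in (A) once for each
factor, we get
\begin{equation}\label{equivariant}
\lambda_g(\sigma_x)=\sigma_{g(x)}\qquad(g\in\G,\ x\in X),
\end{equation}
as in \cite[Lemma~2.1]{CJO}. We write $\langle S\rangle_+$ for the
subgroup of $(\G,+)$ generated by a subset $S$, and we put
$$D=\langle\,\sigma_y-\sigma_x\mid x,y\in X\,\rangle_+ .$$

\begin{lemma}\label{normal}
Every subgroup of $(\G,+)$ that contains $D$ is a normal subgroup of
$(\G,\cdot)$.
\end{lemma}

\begin{proof}
Let $\pi\colon\G\longrightarrow(\G,+)/D$ be the quotient map and let
$g\in\G$. By (\ref{equivariant}), the additive maps $\pi\lambda_g$
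and $\pi$ agree on the generators $\sigma_x$, so they are equal. Thus
(\ref{product}) gives $\pi(gh)=\pi(g)+\pi(h)$ for all $g,h\in\G$.
Hence $\pi$ is also a homomorphism from $(\G,\cdot)$ to an abelian
group. An additive subgroup containing $D$ is the preimage of a
subgroup of this abelian group, and the result follows.
\end{proof}

A permutation group on $X$ is primitive if it is transitive and
preserves no partition of $X$ other than $\{X\}$ and the partition
into singletons. The corresponding notion for solutions was
introduced in \cite{BB}.

\begin{definition}
We call a finite solution $(X,r)$ of the YBE primitive when
$\G(X,r)$ is a primitive subgroup of $\Sym_X$.
\end{definition}

Primitivity will be used only through the next classical observation.

\begin{lemma}\label{primitive}
Let $G$ be a primitive permutation group on a finite set $X$ and let
$H$ be a non-trivial normal subgroup of $G$. Then $H$ is transitive.
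If $H$ is a $p$-group for a prime $p$, then $|H|=|X|$.
\end{lemma}

\begin{proof}
The orbits of $H$ form a partition preserved by $G$, and they are not
all singletons. So $H$ is transitive. If $H$ is a $p$-group, then its
center $Z(H)$ is non-trivial and normal in $G$, so it is transitive
too. An element of $H$ that fixes a point $x$ fixes $z(x)$ for every
$z\in Z(H)$, and therefore it is the identity. Thus $|H|=|X|$.
\end{proof}

\section{Primitive solutions}\label{primit}

We can now prove the theorem of Ced\'o, Jespers and Okni\'nski.

\begin{theorem}\label{main}
If $(X,r)$ is a finite primitive solution of the YBE and $|X|>1$,
then $|X|$ is a prime $p$, and all the permutations $\sigma_x$, for
$x\in X$, are equal to the same cycle of length $p$.
\end{theorem}

\begin{proof}
The group $\G=\G(X,r)$ is non-trivial and solvable, so it has a
non-trivial normal $p$-subgroup $N$ for some prime $p$. By
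Lemma~\ref{primitive}, $N$ is transitive. Hence (\ref{equivariant})
gives
\begin{equation}\label{generators}
D=\langle\,\lambda_n(\sigma_x)-\sigma_x\mid n\in N,\ x\in X\,\rangle_+ .
\end{equation}
Let $P$ be the Sylow $p$-subgroup of $(\G,+)$. It is invariant under
every $\lambda_g$, so by (\ref{product}) it is closed under
multiplication. Thus $P$ is also a Sylow $p$-subgroup of
$(\G,\cdot)$, and therefore it contains $N$.

First, $D\subseteq P$. Indeed, let $n\in N$ and $g\in\G$, and put
$n'=g^{-1}ng\in N$. By (\ref{product}), the equality $ng=gn'$ reads
$n+\lambda_n(g)=g+\lambda_g(n')$. Hence
$$\lambda_n(g)-g=\lambda_g(n')-n\in P,$$
and the inclusion follows from (\ref{generators}).

Second, $D\neq P$. Indeed, the $p$-group $N$ acts on
$V=\Hom((\G,+),\Z/(p))$ by $n\cdot\chi=\chi\lambda_n^{-1}$. Since $p$
divides $|\G|$, it divides $|V|$, and so it divides the number of
fixed points of $N$ in $V$. The zero map is fixed, hence some
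$\chi\neq0$ is fixed as well. By (\ref{generators}), $D$ lies in the
kernel of $\chi$, which has index $p$ in $(\G,+)$. So $p$ divides the
index of $D$, whereas it does not divide the index of $P$.

By Lemma~\ref{normal}, both $D$ and $P$ are now normal $p$-subgroups
of $(\G,\cdot)$. As $|D|<|P|$, Lemma~\ref{primitive} forces $D$ to be
trivial. This means that all the $\sigma_x$ are equal to one
permutation $\sigma$. Then $\G$ is generated by $\sigma$, and by
transitivity $\sigma$ is a cycle of length $|X|$. Finally, the cyclic
group $\G$ has a normal subgroup of order $p$, so $|X|=p$ by
Lemma~\ref{primitive}.
\end{proof}

\begin{remark}
{\rm In the situation of Theorem~\ref{main}, the condition $r^2=\id$
gives $r(x,y)=(\sigma(y),\sigma^{-1}(x))$. A transitive group of
prime degree is primitive, because the parts of an invariant
partition have equal size. So the argument also proves that there is,
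up to isomorphism, only one indecomposable solution of the YBE of
each prime cardinality \cite[Theorem~2.13]{ESS}.}
\end{remark}

\end{document}
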